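\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\dta}{\partial_\tau}
\newcommand{\dt}{\partial_t}
\newcommand{\dz}{\partial_z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\bk}{\mathbf k}
\newcommand{\be}{\mathbf e}
\newcommand{\cc}{\mathrm{c.c.}}
\newcommand{\curl}{\operatorname{curl}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{openproblem}{Open Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[Ionization prevents the collapse of laser beams]{Ionization prevents the collapse of laser beams. Global existence and justification beyond the focusing time}
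\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The focusing cubic NLS predicts that a powerful laser pulse collapses in finite time. Experiments produce filaments instead, and ionization is held responsible. We prove that ionization does prevent the collapse in the model that Dumas, Lannes and Szeftel derived from Maxwell's equations. In dimension 3 with anomalous dispersion, all solutions are global, whatever the size of the data and of the coefficients, and for any number $K\geq3$ of photons. For the reduced model used in physics, and for pulses without group velocity dispersion, we prove global existence for large data when the coupling with the plasma is weak, as it is in the derivation. Finally, for any sign of the dispersion, we justify the model from Maxwell's equations on arbitrarily long diffractive time intervals, hence beyond the focusing time.
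\end{abstract}

\maketitle

\section{Introduction}

The basic model for a laser beam in a Kerr medium is the cubic focusing Schr\"odinger equation
\begin{equation}\label{NLS}
i\dta v+\Delta v+|v|^2v=0,\qquad \tau>0,\quad X\in\R^d.
\end{equation}
When $d=2$ or $3$, its solutions with finite variance and negative energy cease to exist at a finite time $T_{\rm foc}$, the focusing time \cite{G}. A real pulse does begin to focus, but it then ionizes the medium and travels on as a thin \emph{filament}. The accepted explanation \cite{BSNKW,CM} is that ionization absorbs part of the light, while the plasma it creates defocuses the rest.

Dumas, Lannes and Szeftel \cite{DLS} derived from Maxwell's equations a system containing these effects. Let $z\in\R$ be the coordinate along the beam, in the frame of the pulse, and let $X_\perp\in\R^2$ be the transverse variables. For the envelope $v$ and the electron density $\rho$, the system reads
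\begin{equation}\label{S}
\left\{\begin{array}{l}
i\dta v+(\Delta_\perp+\alpha\dz^2)v+(|v|^2-\rho)v+i\Gamma v=0,\vspace{1mm}\\
(\eps\dta-\dz)\rho=\kappa\,\Gamma|v|^2,
\end{array}\right.
\qquad \Gamma=a|v|^{2K-2}+\beta\rho .
\end{equation}
The parameters have the following meaning.
\begin{enumerate}
\item Group velocity dispersion (GVD). It is anomalous if $\alpha=1$, absent if $\alpha=0$, and normal if $\alpha=-1$.
\item Photo-ionization. Its strength is $a>0$, and the integer $K$ is the number of photons that free one electron. We always assume $K\geq3$. A typical value in air is $K=8$.
\item Collisional ionization. Its strength is $\beta\geq0$.
\item Coupling with the plasma. Its strength is $\kappa\geq0$.
\item Evolution of the plasma. There are two cases:
\begin{enumerate}
\item The \emph{full model}, $\eps>0$, is the one that comes out of Maxwell's equations. Unless otherwise stated, $\rho=0$ at $\tau=0$.
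\item The \emph{reduced model}, $\eps=0$, is the approximation used in physics. One then requires $\rho\to0$ as $z\to+\infty$.
\end{enumerate}
\end{enumerate}

\begin{remark}\label{dico}
Call $\eps_*$ the small parameter of \cite{DLS}. The two systems of \cite[\S4.1.2]{DLS} are \eqref{S} with $a=c\alpha_4$, $\beta=c\alpha_5$, $\kappa=\eps_*/(cc_g)$, and with $\eps=\eps_*/c_g$ or $\eps=0$. The coupling is therefore weak in the regime where they are derived.
\end{remark}

Two questions are left open in \cite{DLS}. Open Problem 3 asks whether the solutions of these two systems are global, with anomalous GVD or without GVD. Open Problem 10 asks for the justification of one of the models of that paper on a time interval that reaches the focusing time. We prove the following.

\medbreak\noindent\textsc{Global existence}\\
For the full model with anomalous GVD, \emph{every solution is global} in dimension $d\leq3$, with no restriction on the data or on $a,\beta,\kappa,\eps$ (Theorem \ref{thfull}). The other cases of Open Problem 3 are the reduced model with anomalous GVD and both models without GVD. There, every smooth datum gives a global solution when $\kappa$ is below a threshold that depends on it (Theorems \ref{thanom} and \ref{thnogvd}). Without GVD we assume that the pulse has a finite length.

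\medbreak\noindent\textsc{Justification beyond the focusing time}\\
For any sign of the GVD, any smooth pulse and \emph{any} $T>0$, the solution of Maxwell's equations with ionization exists up to time $T/\eps$ and is described by \eqref{S}, if $\eps$ and $\kappa$ are small enough (Theorem \ref{thMax}). This answers Open Problem 10 for the model with ionization. The threshold for $\kappa$ does not depend on $\eps$. Besides the scaling $\kappa\sim\eps$ of \cite{DLS}, we thus cover a regime where the plasma acts at leading order.

\medbreak
We do not treat $K=2$, and outside Theorem \ref{thfull} we do not remove the condition on $\kappa$. With normal GVD we obtain arbitrarily long time intervals, but not global existence when $\kappa>0$. These points are discussed in section \ref{secopen}.

To our knowledge, only local existence was known for \eqref{S} \cite{DLS}. Without plasma ($\rho=0$) and with an elliptic Laplacian, Antonelli and Sparber \cite{AS} and Antonelli, Carles and Sparber \cite{ACS} proved that nonlinear damping prevents blow-up, by means of a modified energy. In dimension 3 they require $K\leq3$. A damping of too low order may fail to do so \cite{ASh}. For another variant of \eqref{NLS} from \cite{DLS}, see \cite{AAS}.

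System \eqref{S} has no conserved energy, and for $K>3$ it is energy supercritical. Moreover, the gradient of $\rho$ is not controlled by the damping. Our proof of Theorem \ref{thfull} never differentiates $\rho$ in space. We estimate the time derivative of the field in the frame where the plasma is at rest, as is classical for monotone dampings \cite{LS}. The error term due to the plasma then turns out to be controlled by an elliptic inequality that uses only the sign of $\rho$. With normal GVD there is no ellipticity, and we use instead that the dissipation bounds $|v|^K$ in $H^1$ of space-time.

Section \ref{secCauchy} contains the local theory. Theorem \ref{thfull} is proved in section \ref{secfull}, and the weak coupling is studied in section \ref{secweak}. Section \ref{secMax} is devoted to Maxwell's equations, with some explicit computations left to an appendix.

\subsection{Notations}
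We write $\|\cdot\|_r$ for the $L^r$ norm in space, $D=-i\nabla$, and $\partial^\mu$ for space derivatives. The index $\perp$ refers to the variable $X_\perp$. Constants may depend on $a,\beta,K$ and on the Sobolev index $N$. We set $\Delta_\alpha=\Delta_\perp+\alpha\dz^2$ and
$$\cN(v)=i|v|^2v-a|v|^{2K-2}v,$$
so that $\dta v=i\Delta_\alpha v+\cN(v)-(i+\beta)\rho v$. We use the following standard facts.\\
- Moser's inequality, which gives $\|\cN(v)\|_{H^N}\leq C(\|v\|_\infty^2+\|v\|_\infty^{2K-2})\|v\|_{H^N}$.\\
- The dispersive estimate $\|e^{i\tau\Delta}f\|_r\leq C|\tau|^{-d(1/2-1/r)}\|f\|_{r'}$ on $\R^d$, for $2\leq r\leq\infty$.\\
- The Strichartz estimates \cite{KT} on $\R^3$. For $\alpha=\pm1$, $2/q+3/r=3/2$ and $2\leq r\leq6$, a solution of $\dta w=i\Delta_\alpha w+f$ satisfies
$$\|w\|_{L^\infty L^2}+\|w\|_{L^qL^r}\leq C\big(\|w(0)\|_2+\|f\|_{L^{q'}L^{r'}+L^1L^2}\big).$$

\section{The Cauchy problem}\label{secCauchy}

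Let $\cM^N$ be the space of the functions $\phi$ on $\R^3$ such that $\partial^\mu\phi\in L^\infty_zL^2_\perp$ for all $|\mu|\leq N$.

\begin{proposition}\label{local}
(i) Let $\eps>0$, $N\geq2$, and $v_0,\rho_0\in H^N$ with $\rho_0\geq0$. Then \eqref{S} has a unique maximal solution $(v,\rho)\in C([0,T^*);H^N\times H^N)$. If $T^*<\infty$, then $\|v\|_\infty$ is unbounded.

(ii) Let $\eps=0$, $N\geq3$ and $v_0\in H^N$. Then \eqref{S} has a unique maximal solution $(v,\rho)\in C([0,T^*);H^N\times\cM^N)$. If $T^*<\infty$, then $\|v\|_{H^N}$ is unbounded. For $\kappa\leq1$,
\begin{equation}\label{rhov}
\|\rho v\|_{H^N}\leq\kappa\,C(\|v\|_{H^N})\,\|v\|_\infty^2 .
\end{equation}

In both cases $\rho\geq0$, and $\|v\|_2$ is nonincreasing.
\end{proposition}

\begin{proof}
For $\eps>0$ the system is semilinear in the algebra $H^N$. By Moser's inequality, the solution continues as long as $v$ and $\rho$ are bounded. Along its characteristics, $\rho$ solves a linear differential equation with nonnegative data and source. So $\rho\geq0$, and $\rho$ is bounded on bounded intervals if $v$ is.

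For $\eps=0$, set $If=\int_z^{+\infty}f\,dz'$. The second equation gives
$$\rho=\kappa a\,e^{\Phi}I(|v|^{2K}e^{-\Phi})\geq0,\qquad \Phi=\kappa\beta I(|v|^2).$$
When at most $N$ derivatives fall on a product of two functions, one of them receives at most $N-2$. Since $H^2(\R^2)\subset L^\infty$, it follows that $\C\oplus\cM^N$ is a Banach algebra acting on $H^N$, and that $\|I(fg)\|_{\cM^N}\leq C\|f\|_{H^N}\|g\|_{H^N}$. Thus $v\mapsto\rho v$ is Lipschitz on bounded subsets of $H^N$, which gives the local theory. Taking $f=|v|^{2K-2}v$ and $g=\bar ve^{-\Phi}$ gives \eqref{rhov}.

Finally, $\frac d{d\tau}\|v\|_2^2=-2\int\Gamma|v|^2\leq0$.
\end{proof}

If $\eps=0$, or if $\eps>0$ and $\rho_0=0$, integration along the characteristics gives
\begin{equation}\label{char}
\rho(\tau,X_\perp,z)=\kappa\int_0^\infty S(\tau-\eps s,X_\perp,z+s)\,ds,\qquad S=\Gamma|v|^2,
\end{equation}
where $S$ is extended by $0$ for negative times. The same formula relates $\partial^\mu\rho$ to $\partial^\mu S$.

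\section{The full model with anomalous GVD ($\eps>0$, $\alpha=1$)}\label{secfull}

\begin{theorem}\label{thfull}
Let $\alpha=1$, $\eps>0$, $\kappa\geq0$ and $N\geq2$. For all $v_0,\rho_0\in H^N(\R^3)$ with $\rho_0\geq0$, the solution of \eqref{S} is global, and
$$\|v(\tau)\|_\infty\leq C_0e^{C_1\tau}.$$
Here $C_1$ depends only on $a,\beta,K,\kappa/\eps$, and $C_0$ depends in addition on $\eps$ and on the $H^2$ norms of the data. The same holds on $\R^d$, $d=1,2$, with the Laplacian of $\R^d$ and with or without the term $\dz\rho$.
\end{theorem}

The main point is an estimate at fixed time, whose constant does not depend on $\rho$.

\begin{lemma}\label{elliptic}
Let $d\leq3$, $u\in H^2(\R^d)$, $0\leq\rho\in L^\infty$ and $\Gamma=a|u|^{2K-2}+\beta\rho$. If
\begin{equation}\label{ell}
iw+\Delta u+(|u|^2-\rho)u+i\Gamma u=0,
\end{equation}
then
$$\int\Gamma|u|^6+\|u\|_\infty^2\leq C(a,K)\big(\|w\|_2^2+\|u\|_2^2\big).$$
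\end{lemma}

\begin{proof}
Set
$$Z=\int\nabla u\cdot\nabla(|u|^4\bar u)=\int|u|^4|\nabla u|^2+4\int|u|^2\Re(\bar u\nabla u)\cdot(\bar u\nabla u).$$
We have $|\Im Z|\leq2\int|u|^4|\nabla u|^2\leq2\Re Z$. Multiplying \eqref{ell} by $|u|^4\bar u$ gives
$$Z+\int\rho|u|^6-i\int\Gamma|u|^6=i\int w|u|^4\bar u+\int|u|^8 .$$
Since $\rho\geq0$, the real part yields $\Re Z\leq\int|w||u|^5+\int|u|^8$. The imaginary part then yields
$$\int\Gamma|u|^6\leq3\int|w||u|^5+2\int|u|^8 .$$
As $2K+4\geq10$, the integrand on the right is at most $\frac a2|u|^{2K+4}+C(|w|^2+|u|^2)$. Since $\Gamma|u|^6\geq a|u|^{2K+4}$, the bound on $\int\Gamma|u|^6$ follows. It implies the same bound on $\int|u|^6$.

Kato's inequality \cite{K} states that $\Delta|u|\geq\Re(\bar u\Delta u/|u|)$ in the sense of distributions, the right-hand side being $0$ where $u=0$. When we insert \eqref{ell}, the damping drops out and $\rho$ has the favorable sign. Hence
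$$(1-\Delta)|u|\leq|w|+|u|^3+|u| .$$
For $d\leq3$, the kernel of $(1-\Delta)^{-1}$ is nonnegative and belongs to $L^2$. This gives the bound on $\|u\|_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thfull}]
\emph{Step 1.} We pass to the frame where the plasma is at rest, through the Galilean transformation
$$v=e^{-iz/(2\eps)-i\tau/(4\eps^2)}\,u(\tau,X_\perp,z+\tau/\eps),\qquad \rho=\varrho(\tau,X_\perp,z+\tau/\eps).$$
(This step is not needed if the term $\dz\rho$ is absent.) With $\nu=\kappa/\eps$ and $\Gamma=a|u|^{2K-2}+\beta\varrho$, the system becomes
$$\dta u=i\Delta u+\cN(u)-(i+\beta)\varrho u,\qquad \dta\varrho=\nu\Gamma|u|^2 .$$

\emph{Step 2.} Both $u$ and $\varrho$ belong to $C([0,T^*);H^2)\cap C^1([0,T^*);L^2)$. So $w=\dta u$ solves a Schr\"odinger equation whose source is continuous in $L^2$, and the $L^2$ identity holds for $w$. For any derivative $\partial$,
\begin{equation}\label{mono}
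\Re\big(\overline{\partial u}\;\partial\cN(u)\big)\leq\big(|u|^2-a|u|^{2K-2}\big)|\partial u|^2 .
\end{equation}
Therefore
$$\frac12\frac d{d\tau}\|w\|_2^2+\int\Gamma|w|^2\leq\int|u|^2|w|^2+(1+\beta)\nu\int\Gamma|u|^3|w| .$$
The last term is at most $\frac12\int\Gamma|w|^2+\frac12(1+\beta)^2\nu^2\int\Gamma|u|^6$. Since $K>2$, we also have $|u|^2-\frac12\Gamma\leq C\min(1,\|u\|_\infty^2)$. Hence
\begin{equation}\label{dtu}
\frac d{d\tau}\|w\|_2^2\leq C\min(1,\|u\|_\infty^2)\|w\|_2^2+(1+\beta)^2\nu^2\int\Gamma|u|^6 .
\end{equation}

\emph{Step 3.} At each time, $u$ and $w$ satisfy \eqref{ell} with the potential $\varrho$. By Lemma \ref{elliptic} and the decay of the mass,
$$\frac d{d\tau}\|w\|_2^2\leq C\big(1+\nu^2\big)\big(\|w\|_2^2+\|v_0\|_2^2\big).$$
So $\|w\|_2$ grows at most exponentially. By Lemma \ref{elliptic} again, so does $\|u\|_\infty=\|v\|_\infty$. Proposition \ref{local}(i), whose proof is the same for $d=1,2$, shows that $T^*=\infty$.
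\end{proof}

\section{The case of a weak coupling}\label{secweak}

In this section $N\geq10$, $v_0\in H^N(\R^3)$ and $\kappa\leq1$. We denote by $v^0$ the solution of the equation without plasma,
\begin{equation}\label{S0}
\dta v^0=i\Delta_\alpha v^0+\cN(v^0),\qquad v^0(0)=v_0 .
\end{equation}

\subsection{The equation without plasma}

\begin{proposition}\label{noplasma}
For every $\alpha\in\{-1,0,1\}$, the solution $v^0$ is global in $H^N$.
\end{proposition}

\begin{proof}
We write $v$ for $v^0$. It is enough to bound $\|v\|_\infty$ on bounded intervals. For $\alpha=1$, this is Theorem \ref{thfull} with $\rho=0$. For $\alpha=0$, we apply the two-dimensional version of that theorem on each plane $z=\mathrm{const}$, since $\sup_z\|v_0(\cdot,z)\|_{H^2_\perp}<\infty$.

Let now $\alpha=-1$, and suppose $T^*<\infty$.

\emph{Step 1. A subcritical bound.} Let $w$ be $\dta v$ or a first space derivative of $v$. By \eqref{mono},
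$$\frac d{d\tau}\|w\|_2^2+a\int|v|^{2K-2}|w|^2\leq C\|w\|_2^2 .$$
Thus $\phi=|v|^K$ has all its first derivatives in $L^2((0,T^*)\times\R^3)$. Moreover $\frac d{d\tau}\int\phi^3\leq3\|\dta\phi\|_2\|\phi\|_3\|\phi\|_6$, so that
$$\frac d{d\tau}\|\phi\|_3^2\leq C\|\dta\phi\|_2\|\nabla\phi\|_2 .$$
Hence $\|v\|_{3K}$ is bounded on $[0,T^*)$. The exponent $3K$ is larger than the scaling exponent $3(K-1)$ of the damping.

\emph{Step 2.} Let $q=\frac{2K}{K-1}$ and $r=\frac{6K}{K+2}$. This pair is admissible, and
$$\frac1{r'}=\frac1r+\frac{2K-2}{3K},\qquad \frac1{q'}=\frac1q+\frac1K .$$
Recall the Gagliardo--Nirenberg inequality $\|\nabla v\|_j^2\leq C\|v\|_l\|\nabla^2v\|_r$, where $2/j=1/l+1/r$. We use it with $l=3K$ for the damping and $l=3K/(K-1)$ for the cubic term. With H\"older's inequality and Step 1,
$$\|\nabla^2\cN(v)\|_{r'}\leq C\big(\|v\|_{3K}^{2K-2}+\|v\|_{3K/(K-1)}^2\big)\|\nabla^2v\|_r\leq C\|\nabla^2v\|_r .$$
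On an interval $[\tau_0,\tau_0+\delta]\subset[0,T^*)$, the Strichartz estimates give
$$\|\nabla^2v\|_{L^\infty L^2}+\|\nabla^2v\|_{L^qL^r}\leq C\|\nabla^2v(\tau_0)\|_2+C\delta^{1/K}\|\nabla^2v\|_{L^qL^r}.$$
The last term is absorbed for $\delta$ small, independently of $\tau_0$. So $v$ is bounded in $H^2\subset L^\infty$ on $[0,T^*)$, a contradiction.
\end{proof}

\subsection{Arbitrary time intervals, for any GVD}

\begin{theorem}\label{thT}
Let $\alpha\in\{-1,0,1\}$ and $T>0$. There are $\kappa_0>0$ and $C$ such that, for all $\kappa\leq\kappa_0$ and all $\eps\geq0$, the solution of \eqref{S} exists on $[0,T]$ and satisfies there
$$\|v\|_{H^N}\leq C,\qquad \|v-v^0\|_2+\|\rho\|_{W^{5,\infty}}\leq C\kappa .$$
Moreover $|\partial^\mu v(\tau,X_\perp,z)|\leq m(z)$ for $|\mu|\leq5$, with $\|m\|_{L^2(\R)}+\|m\|_{L^\infty(\R)}\leq C$.
\end{theorem}

\begin{proof}
Let $M=1+\sup_{[0,T]}\|v^0\|_\infty$. Suppose that, for some $T'\leq T$,
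\begin{equation}\label{bootT}
\sup_{[0,T']}\|v\|_\infty\leq M,\qquad \|\rho v\|_{L^2(0,T';H^N)}\leq1 .
\end{equation}
The constants below depend only on $v_0$ and $T$.

\emph{Step 1.} By Moser's inequality and Gronwall's lemma, $\|v\|_{H^N}\leq C$. The equation then bounds $\dta v$ in $L^2(0,T';H^{N-2})$. Let $n=\lfloor N/2\rfloor$, so that $5\leq n\leq N-4$, and set
$$m(z)=\max_{|\mu|\leq n}\,\sup_{\tau\leq T'}\|\partial^\mu v(\tau,\cdot,z)\|_{L^\infty_\perp}.$$
Then $m\leq C$. Writing $v=v_0+\int_0^\tau\dta v$ and using $H^2(\R^2)\subset L^\infty$, we also get $\|m\|_{L^2}\leq C$.

\emph{Step 2.} For $|\mu|\leq n$ we have $|\partial^\mu S|\leq Cm^2(1+\|\rho\|_{L^\infty W^{n,\infty}})$. By \eqref{char}, $\|\rho\|_{L^\infty W^{n,\infty}}\leq C\kappa$ for $\kappa$ small.

\emph{Step 3.} For a function $f$, set
$$[f](z)=\sum_{|\mu|\leq N}\|\partial^\mu f(\cdot,\cdot,z)\|_{L^2((0,T')\times\R^2)}.$$
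In each term given by the Leibniz rule, at most one factor carries more than $n$ derivatives. Therefore
$$[S]\leq C\big(m[v]+m^2[\rho]\big),\qquad [\rho v]\leq C\big(\kappa[v]+m[\rho]\big).$$
The delay in \eqref{char} does not increase an $L^2$ norm in time, so $\sup_z[\rho]\leq\kappa\int[S]\,dz$. This is finite, because $[\rho]$ is in $L^2_z$ if $\eps>0$ and in $L^\infty_z$ if $\eps=0$. As $\|[v]\|_{L^2_z}\leq C$, we obtain
$$\sup_z[\rho]\leq C\kappa\big(1+\sup_z[\rho]\big).$$
For $\kappa$ small this gives $\sup_z[\rho]\leq C\kappa$, and then $\|\rho v\|_{L^2(0,T';H^N)}\leq C\kappa$.

\emph{Step 4.} The $L^2$ estimate for the difference gives $\|v-v^0\|_2\leq C\kappa$. Interpolation with $H^N$ gives $\|v-v^0\|_\infty\leq C\kappa^{1/2}$. So both inequalities in \eqref{bootT} are strict for $\kappa$ small. We conclude by continuity and Proposition \ref{local}.
\end{proof}

\subsection{Global existence with anomalous GVD}

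To reach infinite times we need bounds that do not grow. We use the modified energy of \cite{AS,ACS}, adapted to the presence of $\rho$. For a function $v$ on $\R^d$, set
$$\mathcal E(v)=\int|\nabla v|^2-\frac12|v|^4+\frac a{4K^2}|v|^{2K}+\Lambda|v|^2,\qquad J=\int|v|^{2K-2}\big(|\nabla v|^2+|v|^2\big).$$
Note that $\||v|^K\|_{H^1}^2\leq CJ$.

\begin{lemma}\label{energy}
There is $\Lambda=\Lambda(a,K)$ such that $\mathcal E(v)\geq\|v\|_{H^1}^2$, and such that every regular solution of $\dta v=i\Delta v+\cN(v)-(i+\beta)\rho v$ on $\R^d$, with $\rho\geq0$, satisfies
$$\frac d{d\tau}\mathcal E(v)+aJ\leq2(1+\beta)\int|\nabla\rho||v||\nabla v|,\qquad \frac d{d\tau}\int|v|^{2K}\leq4K^2J .$$
\end{lemma}

\begin{proof}
Integration by parts gives
\begin{align*}
\frac d{d\tau}\int|\nabla v|^2-\frac12|v|^4&\leq-2\int\Gamma|\nabla v|^2+2\int\Gamma|v|^4+2(1+\beta)\int|\nabla\rho||v||\nabla v|,\\
\frac d{d\tau}\int|v|^{2K}&\leq4K^2\int|v|^{2K-2}|\nabla v|^2-2K\int\Gamma|v|^{2K}.
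\end{align*}
We combine these with $\frac d{d\tau}\int|v|^2=-2\int\Gamma|v|^2$ and $\Gamma\geq a|v|^{2K-2}$. It then suffices to choose $\Lambda$ so large that, for all $s\geq0$,
$$2s^2-\tfrac a{2K}s^K-2\Lambda s\leq-s,\qquad -\tfrac12s^2+\tfrac a{4K^2}s^K+\Lambda s\geq s.$$
This is possible since $K>2$.
\end{proof}

\begin{theorem}\label{thanom}
Let $\alpha=1$ and $\eps=0$. There is $\kappa_0>0$ such that, for all $\kappa\leq\kappa_0$, the solution of \eqref{S} is global and bounded in $H^N$. Moreover $e^{-i\tau\Delta}v(\tau)$ converges in $H^N$ as $\tau\to+\infty$.
\end{theorem}

\begin{proof}
\emph{Step 1. Decay without plasma.} In Steps 1 and 2, $v=v^0$ and $y=\|v\|_\infty$. By Lemma \ref{energy}, $v$ is bounded in $H^1$ and $J\in L^1(\R_+)$. The function $\int|v|^{2K}\leq J$ is integrable, and its derivative is at most $4K^2J$, so it tends to $0$. By interpolation with the mass, $\|v(\tau)\|_4\to0$.

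Since $W^{1,4}(\R^3)\subset L^\infty$, the dispersive estimate gives
$$\|e^{i\tau\Delta}f\|_\infty\leq C\min\big(\tau^{-3/2}\|f\|_1,\ \tau^{-3/4}\|f\|_{W^{1,4/3}}\big).$$
For the cubic term,
$$\||v|^2v\|_1\leq Cy,\qquad \||v|^2v\|_{W^{1,4/3}}\leq C\||v|^2\|_4\|v\|_{H^1}\leq C\|v\|_4\,y .$$
For the damping $g=|v|^{2K-2}v$, H\"older's and Sobolev's inequalities give
$$\|g\|_1\leq CJ^{1-\frac1{2K-2}},\qquad \|g\|_{W^{1,4/3}}\leq CJ^{\frac12}\||v|^{K-1}\|_4\leq CJ^{1-\frac1{2K}}.$$
Both are at most $C(J^{1/2}+J)$. Duhamel's formula from a time $\tau_1$ thus yields
$$y(\tau)\leq\|e^{i(\tau-\tau_1)\Delta}v(\tau_1)\|_\infty+\int_{\tau_1}^\tau k_1(\tau-s)y(s)\,ds+\int_{\tau_1}^\tau k_2(\tau-s)(J^{1/2}+J)(s)\,ds,$$
where
$$k_1(s)=C\min\Big(s^{-3/2},\ s^{-3/4}\sup_{\tau\geq\tau_1}\|v(\tau)\|_4\Big),\qquad k_2(s)=C\min(s^{-3/2},s^{-3/4}).$$
The kernel $k_2$ is integrable, and $\|k_1\|_{L^1}\leq1/2$ if $\tau_1$ is large. The free term is in $L^2$ in time, by the Strichartz estimate in $L^2W^{1,6}\subset L^2L^\infty$. Take norms in $L^1+L^2$ on $(\tau_1,\tau_2)$, absorb the term with $k_1$, and let $\tau_2\to\infty$. We find $y\in L^1(\R_+)+L^2(\R_+)$.

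\emph{Step 2.} It follows that $\min(1,y^2)\in L^1(\R_+)$. By \eqref{dtu} with $\nu=0$, $\|\dta v\|_2$ is bounded. By Lemma \ref{elliptic}, $y$ is bounded, and therefore $y\in L^2(\R_+)$. Moser's inequality and Gronwall's lemma then show that $v^0$ is bounded in $H^N$.

\emph{Step 3. Perturbation.} Let now $v$ solve \eqref{S}, and set $y=\|v\|_\infty$, $y^0=\|v^0\|_\infty$. Suppose that
\begin{equation}\label{bootA}
\|y\|_{L^2\cap L^\infty(0,T')}\leq1+\|y^0\|_{L^2\cap L^\infty(\R_+)}.
\end{equation}
The constants below do not depend on $T'$. By \eqref{rhov},
$$\frac d{d\tau}\|v\|_{H^N}\leq y^2\big(C\|v\|_{H^N}+\kappa C(\|v\|_{H^N})\big).$$
For $\kappa$ small, a continuity argument gives $\|v\|_{H^N}\leq C$, and then $\|\rho v\|_{L^1H^N}\leq C\kappa$. Next,
$$\|\cN(v)-\cN(v^0)\|_2\leq C\big(y^2+(y^0)^2\big)\|v-v^0\|_2,$$
so Gronwall's lemma gives $\|v-v^0\|_2\leq C\kappa$. Thus $\cN(v)-\cN(v^0)$ is $O(\kappa)$ in $L^1L^2$. It is $O(1)$ in $L^1H^4$, hence $O(\kappa^{1/2})$ in $L^1H^2$. By the Strichartz estimates, $v-v^0$ is $O(\kappa^{1/2})$ in $L^2L^\infty\cap L^\infty L^\infty$.

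So \eqref{bootA} is strict for $\kappa$ small, and the solution is global. The nonlinear terms belong to $L^1(\R_+;H^N)$, which gives the last assertion.
\end{proof}

\subsection{Global existence without GVD}

When $\alpha=0$, the first equation of \eqref{S} is a two-dimensional equation on each plane $z=\mathrm{const}$. Its cubic term is mass critical, and the preceding proof of decay breaks down. We use only the integrability of the dissipation.

\begin{theorem}\label{thnogvd}
Let $\alpha=0$, and assume that $v_0$ vanishes for $|z|\geq\ell$. There is $\kappa_0>0$ such that, for all $\kappa\leq\kappa_0$ and all $\eps\geq0$, the solution of \eqref{S} is global in $H^N$, and $v$ is bounded on $\R_+\times\R^3$.
\end{theorem}

\begin{proof}
The mass is nonincreasing on each plane, so $v$ vanishes for $|z|\geq\ell$. In Steps 1--3, gradients and space norms refer to $X_\perp$ only. Thus $\mathcal E$, $J$ and $y=\|v\|_\infty$ are functions of $(\tau,z)$. We write
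$$\|f\|_{q,Y}=\sup_{|z|\leq\ell}\|f(\cdot,\cdot,z)\|_{L^q(0,T';Y)}.$$
Let $M_1=2+2\sup_z\mathcal E(v_0(\cdot,z))$. With $M_2$ to be chosen, suppose that
\begin{equation}\label{bootN}
\|v\|_{\infty,H^1}^2+a\sup_z\int_0^{T'}J\,d\tau\leq 2M_1,\qquad \|v\|_{\infty,C^{1/2}}\leq M_2 .
\end{equation}
The H\"older norm includes the supremum. Constants $C$ may depend on $M_1,M_2,\ell$, but not on $T',\kappa,\eps$.

\emph{Step 1. Bounds on the plasma.} We have $|v|\geq y/2$ on a disc of radius $(y/2M_2)^2$. Hence $y^{4K+4}\leq C\int|v|^{4K}\leq CJ^2$, and so
$$\|v\|_{2K+2,L^\infty}\leq C .$$
In \eqref{char}, only $s\leq2\ell$ contributes when $|z|\leq\ell$, and the delay does not increase our norms. Since $v$ is bounded, the terms $\rho|v|^2$ and $|v|^2\nabla\rho$ are absorbed for $\kappa$ small. For all $q$ and $r$, we obtain
$$\|\rho\|_{q,L^r}\leq C\kappa\||v|^{2K}\|_{q,L^r},\qquad \|\nabla\rho\|_{q,L^2}\leq C\kappa\big\|(|v|^{2K-1}+\rho|v|)\nabla v\big\|_{q,L^2}.$$
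In particular,
$$\|\rho\|_{\infty,L^\infty}+\|\rho\|_{\infty,H^1}+\|\rho\|_{\frac{K+1}K,L^\infty}\leq C\kappa .$$
Let now $q=\frac{2K+2}{2K+1}$. We have
$$\||v|^{2K}\|_2+\||v|^{2K-1}\nabla v\|_2\leq2y^KJ^{1/2},\qquad \|\rho|v|\nabla v\|_2\leq C\|\rho\|_\infty\,y .$$
By H\"older's inequality, both right-hand sides are bounded in $L^q(0,T')$. Therefore $\|\rho\|_{q,H^1}\leq C\kappa$.

\emph{Step 2. The energy.} As $q'=2K+2$, on each plane
$$\int_0^{T'}\!\!\int|\nabla\rho||v||\nabla v|\leq\|\nabla\rho\|_{q,L^2}\|v\|_{2K+2,L^\infty}\|\nabla v\|_{\infty,L^2}\leq C\kappa .$$
By Lemma \ref{energy}, the first quantity in \eqref{bootN} is at most $M_1$ for $\kappa$ small.

\emph{Step 3. The H\"older norm.} Both $W^{1,4}(\R^2)$ and $W^{1,\infty}(\R^2)$ embed in $C^{1/2}$. So $\|e^{i\tau\Delta_\perp}f\|_{C^{1/2}}$ is bounded by $C\tau^{-1/2}\|f\|_{W^{1,4/3}}$ and by $C\tau^{-1}\|f\|_{W^{1,1}}$. We use the first bound for $\tau\leq1$ and the second for $\tau>1$. For every finite $j\geq1$, this gives
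$$\Big\|\int_0^\tau e^{i(\tau-s)\Delta_\perp}f(s)\,ds\Big\|_{\infty,C^{1/2}}\leq C_j\big(\|f\|_{\infty,W^{1,4/3}}+\|f\|_{j,W^{1,1}}\big),$$
with $C_j$ depending only on $j$.

For $f=\rho v$ we take $j=q$. Both space norms of $f$ are at most $C\|\rho\|_{H^1}\|v\|_{H^1}$, so the result is $O(\kappa)$. For $f=\cN(v)$, Sobolev's inequality and interpolation give
$$\|f\|_{W^{1,4/3}}\leq C(M_1),\qquad \|f\|_{W^{1,1}}\leq C(M_1)\big\||v|^2+|v|^{2K-2}\big\|_2\leq C(M_1)\|v\|_{2K}^\theta$$
for some $\theta=\theta(K)\in(0,1]$. Since $\|v\|_{2K}^{2K}\leq J$, we may take $j=2K/\theta$. Altogether,
$$\|v\|_{\infty,C^{1/2}}\leq C_*\sup_z\|v_0(\cdot,z)\|_{H^2}+C(M_1)+C\kappa,$$
where $C_*$ is a numerical constant. We choose for $M_2$ the sum of the first two terms plus $1$. For $\kappa$ small, both inequalities in \eqref{bootN} are then strict, so they hold for all $T'<T^*$.

\emph{Step 4.} We have shown that $v$ is bounded, and that $\rho$ is bounded on the slab $\Sigma=\{|z|<\ell\}$. For $\eps>0$, Proposition \ref{local}(i) gives $T^*=\infty$. For $\eps=0$, formula \eqref{char} and Moser's inequality on $\Sigma$ give
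$$\|\rho\|_{H^N(\Sigma)}\leq C\kappa\big(\|v\|_{H^N}+\|\rho\|_{H^N(\Sigma)}\big).$$
For $\kappa$ small this implies $\|\rho v\|_{H^N}\leq C\|v\|_{H^N}$. So $\|v\|_{H^N}$ grows at most exponentially, and again $T^*=\infty$.
\end{proof}

\section{The approximation of the Maxwell equations beyond the focusing time}\label{secMax}

We consider the dimensionless Maxwell equations with ionization of \cite[\S2.1.2]{DLS}, with a cubic polarization law:
\begin{equation}\label{Max}
\left\{\begin{array}{l}
\dt B+\curl E=0,\vspace{1mm}\\
\dt E-\curl B+\frac{\sqrt\gamma}\eps Q=-\eps\mathcal H(\eps D_z/k)(\varrho E)-\eps c_0(c_1|E|^{2K-2}+c_2\varrho)E,\vspace{1mm}\\
\dt Q+\eps^2\omega_1Q-\frac1\eps(\sqrt\gamma E-\omega_0P)=\eps\frac\gamma{\omega_0^3}|P|^2P,\vspace{1mm}\\
\dt P-\frac{\omega_0}\eps Q=0,\vspace{1mm}\\
\dt\varrho=\kappa(c_1|E|^{2K}+c_2\varrho|E|^2).
\end{array}\right.
\end{equation}
Here $\gamma,\omega_0,k,c_0,c_1>0$, $\omega_1,c_2\geq0$, and $\mathcal H(\zeta)=\sqrt2\,i\zeta(1+\zeta^2)^{-1/2}$. The scaling of \cite{DLS} is $\kappa=\eps$. For $\mathbf U=(B,E,Q,P)$, the system has the form
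$$\dt\mathbf U+\frac i\eps L(\eps D)\mathbf U=\eps\cF(\mathbf U,\varrho),\qquad \dt\varrho=\kappa\cS(\mathbf U,\varrho),$$
where $L(\xi)$ is Hermitian and affine in $\xi$. We include the term $-\eps\omega_1Q$ in $\cF$.

Let $\bk=k\be_z$, and let $\omega=\omega(k)$ be either positive root of
\begin{equation}\label{disp}
(\omega^2-k^2)(\omega^2-\omega_0^2)=\gamma\omega^2 .
\end{equation}
The group velocity $c_g=\omega'(k)$ is positive. We denote by $\be$ the eigenvector of $L(\bk)$ for $\omega$ whose electric component is $\be_x$. The envelope equations are
\begin{equation}\label{env}
\left\{\begin{array}{l}
\dt u+c_g\dz u-\dfrac{i\eps}2\Big(\dfrac{c_g}k\Delta_\perp+\omega''(k)\dz^2\Big)u=\dfrac\eps{|\be|^2}\big(i\sigma|u|^2-i\rho-c_0\Gamma_M\big)u,\vspace{2mm}\\
\dt\rho=2\kappa\Gamma_M|u|^2,\qquad \Gamma_M=c_1\binom{2K-1}K|u|^{2K-2}+c_2\rho ,
\end{array}\right.
\end{equation}
with a constant $\sigma>0$ computed in Appendix \ref{app}. Take $\tau=\eps t$ and $z-c_gt$ as variables, and multiply the space variables and the unknowns by suitable positive constants. Then \eqref{env} becomes \eqref{S}, with $\alpha=\operatorname{sgn}\omega''(k)$ and with $\eps,\kappa$ multiplied by fixed positive constants.

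\begin{theorem}\label{thMax}
Let $u_0\in H^{10}(\R^3)$ and $T>0$ be arbitrary. There are $\eps_0,\kappa_0,C>0$ such that the following holds for all $0<\eps\leq\eps_0$ and $0\leq\kappa\leq\kappa_0$.

(i) The solution $(u,\rho)$ of \eqref{env} with data $(u_0,0)$ exists on $[0,T/\eps]$.

(ii) System \eqref{Max}, with data $\mathbf U=u_0\be\,e^{ikz/\eps}+\cc$ and $\varrho=0$, has a unique solution in $C([0,T/\eps];H^2)$. On $[0,T/\eps]\times\R^3$,
$$\big|\mathbf U-\big(u\,\be\,e^{i(kz-\omega t)/\eps}+\cc\big)\big|\leq C\eps,\qquad |\varrho-\rho|\leq C\eps^{1/2}.$$
\end{theorem}

\begin{proof}
Part (i) is Theorem \ref{thT}. That theorem also gives, uniformly in $\eps$ and $\kappa$,
\begin{equation}\label{unif}
\|u\|_{H^{10}}+\|\rho\|_{W^{5,\infty}}\leq C,\qquad |\partial^\mu u|\leq m_t:=m(z-c_gt)\quad(|\mu|\leq5),
\end{equation}
with $m$ bounded in $L^2\cap L^\infty(\R)$.

\emph{Step 1. Profiles.} As in \cite{JMR,DLS}, we look for $(\mathbf U,\varrho)=(U,R)(t,X,\theta)$, evaluated at $\theta=(kz-\omega t)/\eps$, where $\theta\in\T$ and
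\begin{equation}\label{prof}
\dt U+\frac i\eps\big(L(\bk D_\theta+\eps D)-\omega D_\theta\big)U=\eps\cF(U,R),\qquad \dt R-\frac\omega\eps\partial_\theta R=\kappa\cS(U,R).
\end{equation}
The multiplier in $\cF$ is now $\mathcal H(D_\theta+\eps D_z/k)$. From here on, $\|\cdot\|$ is the norm of the algebra $H^3(\R^3\times\T)$, and $\partial^\mu$ may include derivatives in $\theta$. The linear flow is unitary for this norm. So \eqref{prof} has a local solution, which continues as long as its norm is bounded. It gives a solution of \eqref{Max} in $H^2(\R^3)$, where uniqueness holds.

\emph{Step 2. An approximate solution.} Let $U_0=u\be e^{i\theta}+\cc$. Let $\cF^0$ be $\cF$ with $\eps=0$, and write the finite Fourier expansions
$$\cF^0(U_0,\rho)=\sum_{j\text{ odd}}\cF_je^{ij\theta},\qquad \cS(U_0,\rho)=\sum_{j\text{ even}}\cS_je^{ij\theta}.$$
By Appendix \ref{app}, the right-hand sides of \eqref{env} are $\eps f$ and $\kappa\cS_0$, where $f=\langle\cF_1,\be\rangle/|\be|^2$. The appendix also shows that we can solve, linearly in the data,
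$$i(L(\bk)-\omega)W_1=\cF_1-f\be,\qquad i(L(j\bk)-j\omega)W_j=\cF_j\quad(j\geq3).$$

Near $\bk$, the eigenvalue $\omega(|\xi|)$ of $L(\xi)$ is isolated and has constant multiplicity. Its eigenprojector $\pi(\xi)$ is therefore smooth. Let $\Pi$ and $\Omega$ be the second order Taylor polynomials of $\pi(\xi)$ and $\omega(|\xi|)$ at $\bk$, with $\xi-\bk$ replaced by $\eps D$. The identity $L\pi=\omega\pi$ gives
$$\|(L(\bk+\eps D)\Pi-\Pi\Omega)g\|_{H^3}\leq C\eps^3\|g\|_{H^7}.$$
The first equation of \eqref{env} reads $\dt u+\frac i\eps(\Omega-\omega)u=\eps f$. Hence
$$\Big(\dt+\frac i\eps(L(\bk+\eps D)-\omega)\Big)\Pi(u\be)=\eps f\be+O(\eps^2)\quad\text{in }H^3 .$$
We set
$$U_a=\Big(\Pi(u\be)e^{i\theta}+\eps^2\sum_{j\geq1}W_je^{ij\theta}\Big)+\cc,\qquad R_a=\rho+\eps\kappa\sum_{j\neq0}\frac{i\cS_j}{j\omega}e^{ij\theta}.$$
These functions solve \eqref{prof} up to residuals $r_U$ and $r_R$. We use \eqref{unif}, the equations \eqref{env} for $\dt u$ and $\dt\rho$, and the fact that $\mathcal H$ is Lipschitz. For $|\mu|\leq3$, we find
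\begin{equation}\label{res}
\begin{gathered}
\|U_a-U_0\|+\|R_a-\rho\|\leq C\eps,\qquad |\partial^\mu U_a|\leq Cm_t,\qquad |\partial^\mu R_a|\leq C,\\
\|r_U\|\leq C\eps^2,\qquad |\partial^\mu r_R|\leq\eps\,m_t\,h\quad\text{with }\|h\|_{L^2}\leq C .
\end{gathered}
\end{equation}
For the last bound, note that each term of $\partial^\mu r_R$ contains a factor $\eps$ and at least two factors $u$ or $\bar u$. No factor carries more than five derivatives.

\emph{Step 3. Error estimate.} Let $V=U-U_a$ and $Z=R-R_a$, and work on an interval where $\|V\|+\|Z\|\leq1$. The equation for $Z$ has no factor $\eps$ on its right-hand side, so a direct use of Gronwall's lemma would not reach times of order $1/\eps$. However, the plasma stays at rest while the pulse moves. We exploit this with a weight of the type introduced by Alinhac \cite{A}. Set
$$\psi=\int_{-\infty}^{z-c_gt}m^2,\qquad \|Z\|_\psi^2=\sum_{|\mu|\leq3}\int e^\psi|\partial^\mu Z|^2,\qquad \|Z\|_m^2=\sum_{|\mu|\leq3}\int m_t^2|\partial^\mu Z|^2 .$$
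Then $0\leq\psi\leq C$ and $\dt\psi=-c_gm_t^2$.

Let $E_a$ be the electric component of $U_a$. In $\cF(U,R)-\cF(U_a,R_a)$, the only terms without a factor $V$ come from $ZE_a$. By \eqref{res},
$$\|\cF(U,R)-\cF(U_a,R_a)\|\leq C(\|V\|+\|Z\|_m).$$
Similarly,
$$\cS(U,R)-\cS(U_a,R_a)=c_2|E_a|^2Z+E_a\cdot G_1+G_2,\qquad \|G_1\|\leq C\|V\|,\quad \|G_2\|\leq C\|V\|^2 .$$
The energy estimates for the two equations are therefore
\begin{align*}
\frac d{dt}\|V\|^2&\leq C\eps\|V\|\big(\|V\|+\|Z\|_m+\eps\big),\\
\frac d{dt}\|Z\|_\psi^2+c_g\|Z\|_m^2&\leq C\kappa\|Z\|_m^2+C\|Z\|_m\big(\|V\|+\eps\big)+C\|V\|^2 .
\end{align*}
Decrease $\kappa_0$ so that $C\kappa_0\leq c_g/2$, and let $\mathcal Q=\|V\|^2+\eps\|Z\|_\psi^2$. By Young's inequality, all the terms containing $\|Z\|_m$ are absorbed, and
$$\frac{d\mathcal Q}{dt}\leq C\eps(\mathcal Q+\eps^2),\qquad \mathcal Q(0)\leq C\eps^2 .$$
Thus $\|V\|\leq C\eps$ and $\|Z\|\leq C\eps^{1/2}$ for $t\leq T/\eps$. For $\eps$ small this improves the assumption $\|V\|+\|Z\|\leq1$, and the solution exists on $[0,T/\eps]$. The theorem follows from \eqref{res} and $H^3(\R^3\times\T)\subset L^\infty$.
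\end{proof}

\begin{remark}
Suppose that $\omega''(k)>0$ and that the solution of \eqref{NLS} associated with $u_0$ blows up at $T_{\rm foc}$. Theorem \ref{thMax} applies with any $T>T_{\rm foc}$ and any $c_1>0$, however small. The $L^\infty$ norm of the solution of \eqref{NLS} is unbounded on $[0,T_{\rm foc})$, and \eqref{S0} converges to \eqref{NLS} on compact subintervals as $a\to0$. By taking $c_1$, and then $\kappa$ and $\eps$, small, we therefore obtain solutions of Maxwell's equations that focus to an arbitrarily large amplitude and continue past the focusing time.
\end{remark}

\section{Open problems}\label{secopen}

The condition on $\kappa$ in section \ref{secweak} may be more than technical. If the cubic term and $\alpha\dz^2$ are dropped, the reduced model is invariant under
$$(v,\rho)\mapsto\big(\lambda^{\frac1{K-1}}v,\ \lambda^2\rho\big)\big(\lambda^2\tau,\ \lambda X_\perp,\ \lambda^{\frac2{K-1}}z\big).$$
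For $K>3$, both dropped terms are negligible as $\lambda\to\infty$. The mass is supercritical for this scaling, while the fluence $\sup_{X_\perp}\int|v|^2dz$ is critical.

\begin{openproblem}
Decide whether the reduced model has solutions that blow up when $\kappa$ is large.
\end{openproblem}

For $K=2$, the damping scales like the cubic term, and our proofs fail when $a$ is small. With normal GVD, the bounds of Proposition \ref{noplasma} grow in time, which is why $\kappa_0$ depends on $T$.

\begin{openproblem}
Study the case $K=2$. For $\alpha=-1$, prove bounds for \eqref{S0} that are uniform in time, and global existence for \eqref{S} with a small $\kappa>0$.
\end{openproblem}

\appendix
\section{Explicit computations for Maxwell's equations}\label{app}

The matrix $L(\xi)$ acts by
$$L(\xi)(B,E,Q,P)=\big(\xi\wedge E,\ -\xi\wedge B-i\sqrt\gamma Q,\ i\sqrt\gamma E-i\omega_0P,\ i\omega_0Q\big).$$
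For $\xi\neq0$, its eigenvalues are $0$, $\pm(\omega_0^2+\gamma)^{1/2}$, and the four roots of \eqref{disp} with $k=|\xi|$. Each of these roots is a double eigenvalue (see also \cite[Appendix B]{DLS}). One positive root is smaller than $\omega_0$, and the other is larger than $(\omega_0^2+\gamma)^{1/2}$, so both are isolated. On each branch, $k^2=\omega^2+\gamma\omega^2/(\omega_0^2-\omega^2)$ has a positive derivative with respect to $\omega$, which gives $c_g>0$.

Let $\cV$ be the four-dimensional space where $B$ is parallel to $\be_y$ and $E,Q,P$ are parallel to $\be_x$. It is invariant under $L(j\bk)$, whose characteristic polynomial on $\cV$ is
$$p_j(\lambda)=(\lambda^2-j^2k^2)(\lambda^2-\omega_0^2)-\gamma\lambda^2 .$$
The number $\omega$ is a simple root of $p_1$, with eigenvector
$$\be=\Big(\frac k\omega\be_y,\ \be_x,\ -\frac{i\omega\chi}{\omega_0}\be_x,\ \chi\be_x\Big),\qquad \chi=\frac{\omega_0\sqrt\gamma}{\omega_0^2-\omega^2}.$$
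By \eqref{disp}, $\omega^2\neq k^2$ and
$$p_j(j\omega)=j^2(j^2-1)\,\omega^2(\omega^2-k^2)\neq0\qquad(j\geq2).$$
All the $\cF_j$ take values in $\cV$, and $\cF_1-f\be$ is orthogonal to $\be$. The equations for the $W_j$ can thus be solved in $\cV$, with no non-resonance assumption.

Finally, $\mathcal H(1)=i$, and the first harmonic of $(ue^{i\theta}+\cc)^{2n-1}$ is $\binom{2n-1}n|u|^{2n-2}u$. So the $E$ and $Q$ components of $\cF_1$ are $-(i\rho+c_0\Gamma_M)u\,\be_x$ and $3\gamma\omega_0^{-3}\chi^3|u|^2u\,\be_x$. With the Hermitian product linear in its first argument,
$$\langle\cF_1,\be\rangle=\big(i\sigma|u|^2-i\rho-c_0\Gamma_M\big)u,\qquad \sigma=\frac{3\gamma\omega\chi^4}{\omega_0^4}>0 .$$
Since $\binom{2K}K=2\binom{2K-1}K$, we also have $\cS_0=2\Gamma_M|u|^2$. These are the right-hand sides of \eqref{env}.

\end{document}
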